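\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb,mathtools,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
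\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{Scaling properties of non-Pisot diffraction measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffraction measure of a substitution of non-constant length is a
matrix Riesz product, evaluated along a single line in a torus. We prove a
multifractal formalism for this measure when the substitution matrix is
expanding and has an irreducible characteristic polynomial. The
$L^q$-spectrum for $0<q\leqslant 1$ and the corresponding branch of the
dimension spectrum are given by the pressure of the Fourier matrix cocycle,
corrected by the algebraic conjugates of the inflation factor. This holds on
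any alphabet and for every choice of tile lengths, including the
self-similar one. The spectra depend neither on the lengths nor on the
scattering weights.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varrho$ be a primitive substitution on $d\geqslant 2$ letters, with
substitution matrix $M$, Perron--Frobenius eigenvalue $\theta$ and vector of
letter frequencies $\nu$. Realise the letter $j$ as an interval of length
$\ell_j>0$, with a scatterer of strength $w_j\in\CC$ at its left endpoint.
We normalise the lengths by $\ell\cdot\nu=1$. The diffraction measure of the
resulting structure is the \emph{matrix Riesz product}
\begin{equation}\label{eq:sigma}
  \sigma \,=\, \lim_{n\to\infty} \theta^{-n}\,
  w B_n(k\ell)\diag(\nu)B_n(k\ell)^{*} w^{*}\dd k ,
\end{equation}
taken in the vague topology; see \cite{TAO,BGM,BS14}. Here, $w$ is a row
vector, and
\[
  B_n(x) \,=\, B(x)B(Ax)\cdots B(A^{n-1}x), \qquad A=M^{T},
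\]
is the \emph{Fourier matrix cocycle} on $\TT^d=\RR^d/\ZZ^d$, which is
recalled in Section~\ref{sec:prelim}. Equal lengths give spectral measures
of the substitution subshift, while the Perron--Frobenius eigenvector
$\lambda$ of $A$ gives the diffraction of the self-similar tiling.

For the Thue--Morse substitution, $\sigma$ reduces to a scalar Riesz product
over the doubling map. Baake, Gohlke, Kesseb\"ohmer and Schindler
\cite{BGKS} proved that its dimension spectrum is the Legendre transform of
a pressure function, as predicted by Godr\`eche and Luck \cite{GL}. The
programme of \cite{GL} is about general self-similar structures, and notably
about those whose inflation factor is not a Pisot number. In that case,
$\sigma$ is not an invariant measure of an expanding circle map. We treat it
under the following assumption.
\begin{itemize}
\item[(E)] The characteristic polynomial of $M$ is irreducible over $\QQ$,
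  and all its roots have modulus greater than $1$.
\end{itemize}
This covers every binary substitution whose inflation factor is irrational
and not a Pisot number, such as $a\mapsto abbb$, $b\mapsto a$ from
\cite{BFGR}. For any fixed $d$, it holds for a set of non-negative integer
matrices of density one, because a typical matrix has an irreducible
characteristic polynomial and only large singular values.

Fix a compact interval $J$ of positive length. The \emph{$L^q$-spectrum} and
the \emph{dimension spectrum} of $\sigma$ on $J$ are
\begin{align*}
  \tau^{}_J(q) \,&=\, \lim_{n\to\infty}\frac{-1}{n\log\theta}\,
  \log\sum_{j\in\ZZ}\sigma\bigl(J\cap\theta^{-n}[j,j+1)\bigr)^q ,\\
  f^{}_J(\alpha) \,&=\, \dim_{\mathrm H}\Bigl\{k\in J:\lim_{r\to0}
  \frac{\log\sigma([k-r,k+r])}{\log r}=\alpha\Bigr\}.
\end{align*}
The global quantity to which we relate them is the \emph{pressure}
\begin{equation}\label{eq:pressure}
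  p(s) \,=\, \lim_{n\to\infty}\frac1n\log\sum_{a\in\ZZ^d/A^n\ZZ^d}\;
  \sup_{u\in[0,1]^d}\bigl\|B_n\bigl(A^{-n}(a+u)\bigr)\bigr\|^s ,
  \qquad s\geqslant0 .
\end{equation}
Set $D=|\det M|$ and $\Delta=\log(D/\theta)>0$, and define
\[
  \tau(q) \,=\, 2q-\frac{p(2q)-\Delta}{\log\theta}, \qquad
  \tau^{*}(\alpha) \,=\, \inf_{q>0}\bigl(q\alpha-\tau(q)\bigr).
\]
The function $\tau$ is concave. Let
$q_c=\sup\{q>0: q\tau'(q+)>\tau(q)\}$, and put
\[
  \alpha_0=\tau'(0+),\qquad \alpha_1=\tau'(1-),\qquad
  \alpha_c=\lim_{q\nearrow q_c}\tau'(q+).
\]
We call $(\ell,w)$ \emph{trivial} if $w=0$, or if both vectors are constant,
in which case the scatterers form a lattice comb.

\begin{theorem}\label{thm:main}
Let $\varrho$ be a primitive substitution that satisfies\/ \textnormal{(E)}.
\begin{enumerate}\itemsep=2pt
\item One has\/ $0<\alpha_1<1<\alpha_0\leqslant2$ and\/ $q_c>1$.
\item For every non-trivial pair\/ $(\ell,w)$ and every\/ $J$, the limit\/
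  $\tau^{}_J(q)$ exists for\/ $0<q\leqslant1$, and
\[
  \tau^{}_J(q)=\tau(q)\quad\text{for } 0<q\leqslant1,\qquad
  f^{}_J(\alpha)=\tau^{*}(\alpha)\quad\text{for }
  \alpha_1\leqslant\alpha\leqslant\alpha_0 .
\]
  Moreover, $f^{}_J(\alpha)\geqslant\tau^*(\alpha)$ for\/
  $\alpha_c\leqslant\alpha\leqslant\alpha_1$.
\item For Lebesgue-a.e.\ $\ell$, all\/ $w\neq0$ and all\/ $J$ with\/
  $0\notin J$, the two identities extend to\/ $0<q<q_c$ and\/
  $\alpha_c\leqslant\alpha\leqslant\alpha_0$.
\end{enumerate}
\end{theorem}

In dynamical terms, an invariant measure on the torus with entropy $h$ and
Lyapunov exponent $\chi$ contributes the local dimension
$2-2\chi/\log\theta$ on a set of dimension $(h-\Delta)/\log\theta$. The loss
$\Delta$ has no counterpart for Thue--Morse. It is the entropy that a subset
of the torus needs in order to meet a given line.

\begin{remark}
If $0\in J$ and $w\nu\ne0$, the central Bragg peak forces $\tau^{}_J(q)=0$
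for $q\geqslant1$, so the range of $q$ in (2) cannot be enlarged. For
$0\notin J$ and a prescribed $\ell$, we do not determine $\tau^{}_J(q)$ when
$q>1$. Its positivity would imply that $\sigma$ is H\"older continuous on
$J$, which is known for almost every $\ell$ \cite{BS14}, but to our
knowledge not for $\ell=\lambda$. Nor do we treat $\alpha>\alpha_0$, or
matrices with eigenvalues in the closed unit disc. \exend
\end{remark}

The extensions of \cite{BGKS} that we know of, such as \cite{FSS,GKS},
concern scalar products over the doubling map. For non-constant length,
Bufetov and Solomyak \cite{BS20} expressed lower local dimensions through
pointwise Lyapunov exponents, and these exponents are used in
\cite{BFGR,BGM,BS20} to exclude absolutely continuous components. We are not
aware of an earlier determination of $\tau^{}_J$ or $f^{}_J$ for a non-Pisot
substitution.

The difficulty is that \eqref{eq:pressure} samples the whole torus, whereas
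$\sigma$ sees one line, which we are not free to move. The upper bound rests
on an entropy inequality of the type introduced by Hochman \cite{Hoch}. For
$d=2$, it is essentially a case of the theorem of Jordan and Rapaport
\cite{JR}; see \cite{Feng} for related results on diagonal systems. The
lower bound is the main part of the work. We first prove it for most lines,
by concentration of measure. We then show that a suitable random zoom into
\emph{any} line spends most of its time on good lines. Throughout, the
vector $wB_n$ has to be kept away from the slow directions of a cocycle that
is not assumed to be dominated, bunched or everywhere invertible.

Section~\ref{sec:prelim} collects notation and analytic estimates, and
Section~\ref{sec:entropy} contains the entropy inequality. In
Section~\ref{sec:gibbs}, we bound the measure of an interval from below, and
Section~\ref{sec:irred} establishes the irreducibility properties of the
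cocycle. Typical lines are treated in Section~\ref{sec:typical} and
arbitrary ones in Section~\ref{sec:all}. The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The Fourier matrix cocycle}
We assume (E) from now on. Normalise $\lambda$ by $\lambda\cdot\nu=1$, let
$V=\{x\in\RR^d:x\cdot\nu=0\}$, and let $\pi$ be the projection onto $V$
along $\lambda$. Then, $V$ is $A$-invariant, with
$|\det A|_V|=\ee^{\Delta}$. We use a Euclidean norm on $\RR^d$ for which $A$
is normal, and write $\vartheta>1$ for the smallest modulus of an
eigenvalue. The lengths $\ell^{(n)}=\theta^{-n}A^n\ell$ converge to
$\lambda$. The letter $C$ denotes large constants that may change from line
to line.

\begin{fact}\label{fact:galois}
The entries of\/ $\lambda$ are linearly independent over\/ $\QQ$, and so are
those of\/ $\nu$. In an eigenbasis of\/ $A$, every coordinate of\/
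$0\ne z\in\ZZ^d$ has modulus at least\/ $|z|^{-d}/C$. No quotient of two
distinct eigenvalues is a root of unity, so all powers of\/ $\varrho$
satisfy\/ \textnormal{(E)}.
\end{fact}

Indeed, the first claim follows from irreducibility, and the coordinates in
the second are, up to fixed factors, the conjugates of a non-zero algebraic
integer. A root of unity as in the third would, by Galois conjugation,
produce a second eigenvalue of modulus $\theta$.

Let $e(t)=\exp(-2\pi\mathrm{i}t)$. For a word $u=u_1\cdots u_m$, let
$\ab(u)\in\ZZ^d$ count its letters, and set
\[
  \widehat u(x)\,=\,\sum_{j=1}^m e\bigl(x\cdot\ab(u_1\cdots u_{j-1})\bigr)
  \,\be_{u_j}.
\]
The $j$th column of $B_n(x)$ is $\widehat{\varrho^n(j)}(x)$. Thus, $B(0)=M$
and $\|B_n(x)\|\leqslant C\theta^n$ for real $x$. The frequencies of
$u\mapsto B_n(A^{-n}u)$ lie in a compact set that does not depend on $n$. By
telescoping, the row $\kappa(x)=\bigl(1-e(x_j)\bigr)_{j}$ satisfies
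\[
  \kappa(x)B(x)\,=\,\kappa(Ax).
\]
To remove this invariant direction, we put
\[
  \Pi(x)\,=\,\kappa_1(x)I-\be_1\kappa(x),\qquad
  G_n(x)\,=\,B_n(x)\,\Pi(A^nx).
\]
A row is \emph{reduced} if its first entry is $0$, and a column $c$ is a
\emph{cycle at $x$} if $\kappa(x)c=0$. All rows of $\Pi(x)$ are reduced, its
columns are cycles at $x$, and $\Pi(x)c=\kappa_1(x)c$ for every cycle. The
matrix $B_n(x)$ maps cycles at $A^nx$ to cycles at $x$. For a reduced row
$v$ and real $x$, pairing $vG_n(x)$ with $B_n(x)^{-1}\Pi(x)v^*$ gives
\begin{equation}\label{eq:conorm}
  |vG_n(x)|\,\geqslant\,C^{-n}\,
  |\kappa_1(x)\,\kappa_1(A^nx)\det B_n(x)|\;|v| .
\end{equation}

\subsection{Measures on lines}
For $x\in\RR^d$, consider the matrix-valued measures
\[
  \Sigma^{(n)}_{x,\ell}\,=\,\theta^{-n}B_n(x+k\ell)\diag(\nu)
  B_n(x+k\ell)^*\dd k .
\]
Their densities have the form $\sum_z\eta_n(z)\,e((x+k\ell)\cdot z)$ with
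$z\in\pm\NN_0^d$, where the $\eta_n(z)$ are bounded and converge to pair
frequencies. Only finitely many such $z$ have $|\ell\cdot z|\leqslant R$.
Testing against functions with compactly supported Fourier transform, and
using positivity, we obtain the following.

\begin{fact}\label{fact:Sigma}
The measures\/ $\Sigma^{(n)}_{x,\ell}$ are translation bounded and converge
vaguely to a measure\/ $\Sigma_{x,\ell}$. The bounds are uniform in\/ $n$.
Both the bounds and the convergence are uniform in\/ $x$ and locally uniform
in\/ $\ell$, and\/ $\Sigma_{x,\ell}$ is vaguely continuous in\/ $(x,\ell)$.
\qed
\end{fact}

For a continuous row-valued function $v(k)$, set
$\sigma_{x,\ell,v}=v\Sigma_{x,\ell}v^*$, so $\sigma=\sigma_{0,\ell,w}$. The
cocycle identity gives
\begin{equation}\label{eq:scaling}
  \sigma_{x,\ell,v}(k+\theta^{-n}E)\,=\,\theta^{-2n}
  \sigma_{x',\ell^{(n)},\widetilde v}(E),\qquad x'=A^n(x+k\ell),
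\end{equation}
where $\widetilde v(t)=v(k_t)B_n(x+k_t\ell)$ and $k_t=k+\theta^{-n}t$. In
particular, for intervals $I$ of length at most $2\theta^{-n}$,
\begin{equation}\label{eq:upper}
  \sigma(I)\,\leqslant\,C_{\ell,w}\,\theta^{-2n}\sup_{k\in I}\|B_n(k\ell)\|^2 .
\end{equation}
Since $\kappa B_n$ is bounded, the row $\kappa(x+k\ell)$ annihilates
$\Sigma_{x,\ell}$. With $v^{k,n}(t)=v(k_t)G_n(x+k_t\ell)$ and
$|\kappa_1|\leqslant2$, we therefore get
\begin{equation}\label{eq:lower}
  \sigma_{x,\ell,v}(k+\theta^{-n}E)\,\geqslant\,\tfrac14\,\theta^{-2n}
  \sigma_{x',\ell^{(n)},v^{k,n}}(E).
\end{equation}

\subsection{Coding and pressure}
A \emph{digit set} for $A$ is a subset of $\ZZ^d$ whose elements are pairwise
incongruent modulo $A\ZZ^d$. A sequence of digits codes the point
$\sum_{j\geqslant1}A^{-j}a_j$. For a shift-invariant probability measure
$\mu$ on such sequences, let $h(\mu)$ be its entropy, and let
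$\chi(\mu)=\inf_n\frac1n\int\log\|B_n\|\dd\mu$.

Fix a digit set $\cD$ with $D$ elements. The coding maps $\cD^{\NN}$ onto
$\TT^d$, with fibres of bounded cardinality, and it sends the uniform
Bernoulli measure $\mu_0$ to Haar measure. So, $p(s)$ is the pressure of the
subadditive potential $s\log\|B_n\|$ on $\cD^\NN$. The variational principle
of \cite{CFH} reads
\begin{equation}\label{eq:vp}
  p(s)\,=\,\max_\mu\bigl(h(\mu)+s\chi(\mu)\bigr),\qquad s>0 .
\end{equation}
By upper semi-continuity, the maximum is attained at an ergodic measure. Any
maximiser has $\chi(\mu)=p'(s)$ if this derivative exists. Since $\det B$ is
a non-zero polynomial with integer coefficients,
$\int\log|\det B|\geqslant0$. Hence, $\chi(\mu_0)\geqslant0$, and all slopes
of the convex function $p$ lie in $[0,\log\theta]$. Finally,
\begin{equation}\label{eq:p02}
  p(0)=\log D,\qquad p(2)=\log D+\log\theta .
\end{equation}
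For the second identity, Parseval's formula gives
$\int\|B_n\|^2\asymp\theta^n$, and the same upper bound for the derivatives
of $B_n(A^{-n}u)$ in $u$. The Sobolev inequality on unit cubes then controls
the suprema in \eqref{eq:pressure}.

\subsection{Estimates for analytic functions}
The first lemma is classical; compare \cite[Sec.~5]{DF}.

\begin{lemma}\label{lem:doubling}
Let\/ $F$ be a holomorphic vector function on\/ $\{|z|<4\}$, with\/
$\max_{[0,1]}|F|=1$ and\/ $|F|\leqslant\ee^L$, where\/ $L\geqslant1$. Then,
$F$ has at most\/ $CL$ zeros in\/ $[0,1]$, and\/
$\int_0^1\log|F|\geqslant-CL$. For\/ $R\leqslant L$, one has\/
$\sup_{|z|\leqslant R/L}|F(k+z)|\leqslant C_R|F(k)|$ for all\/ $k\in[0,1]$
outside a set of measure\/ $1/10$.
\end{lemma}

\begin{proof}
After a unitary change of basis, all coordinates have equal modulus at a
maximum point, so we may assume that $F$ is scalar. By the theorems of Jensen
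and Borel--Carath\'eodory, $F=g\prod_i(z-a_i)$ with at most $CL$ factors,
where $|a_i|\leqslant3$ and $|g'/g|\leqslant CL$ on $\{|z|\leqslant2\}$.
This gives the first two claims, and
\[
  \log\Bigl|\frac{F(k+z)}{F(k)}\Bigr|\,\leqslant\,CL|z|+
  |z|\,\Bigl|\sum_i\frac1{k-a_i}\Bigr|+|z|^2\sum_i\frac1{|k-a_i|^2}.
\]
Outside a set of measure $1/10$, the two sums are at most $CL$ and $CL^2$,
by the weak-type inequalities for the Cauchy transform and the maximal
function.
\end{proof}

Choose a closed ball $V_0\subset V$ around $0$ so small that
$3V_0+[0,3]\lambda$ injects into $\TT^d$. Let $\Lambda$ be a small ball
around $\lambda$ in $\lambda+V$. It is invariant under
$\ell\mapsto\ell^{(1)}$. Since the flow in direction $\lambda$ is minimal,
we can choose $\Lambda$ such that, for all $x$ and all $\ell\in\Lambda$, the
gaps between the times $k$ with $x+k\ell\in V_0+\ZZ^d$ lie in some fixed
interval $[3,R_0]$. We also require $\Lambda-\lambda\subset V_0$, and that
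distinct frequencies of $\det B$ have distinct scalar products with each
$\ell\in\overline\Lambda$. For $P\in\{\kappa_1,\det B\}$, the functions
$k\mapsto P(x+k\ell)$ then lie in a compact family of non-zero entire
functions. Consequently,
\begin{equation}\label{eq:logint}
  \int_0^1\log|P(x+Tk\ell)|\dd k\,\geqslant\,-C\qquad
  \text{for all } T\geqslant1 .
\end{equation}

Let $\cK$ be the set of reduced holomorphic rows $v$ on $\{|t|<4\}$ with
$\max_{[0,1]}|v|=1$ and $|v|\leqslant K_0$. This set is compact. The constant
$K_0$ is fixed by the next lemma.

\begin{lemma}\label{lem:clean}
There are constants\/ $K_0$ and\/ $C$ with the following property. Let\/
$x\in\RR^d$ and\/ $\ell\in\Lambda$, and let\/ $v$ be a reduced holomorphic
row on\/ $\{|t|<4\}$ with\/ $\max_{[0,1]}|v|=1$ and\/ $|v|\leqslant\ee^L$.
If\/ $\theta^m\geqslant L+C$, there are at least\/ $\theta^m/C$ points\/
$k\in[0,1-\theta^{-m}]$ such that\/ $A^m(x+k\ell)\in V_0+\ZZ^d$ and\/
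$v^{k,m}\in b\,\cK$ for some\/ $b\geqslant\ee^{-C(L+m)}$.
\end{lemma}

\begin{proof}
Let $F(k)=v(k)G_m(x+k\ell)$. We have $\log|F|\leqslant Cm$ on $[0,1]$ and
$\log|F|\leqslant C\theta^m$ on the disc. Further,
$\int_0^1\log|F|\geqslant-C(L+m)$ by \eqref{eq:conorm}, \eqref{eq:logint}
and Lemma~\ref{lem:doubling}. Apply Markov's inequality, and
Lemma~\ref{lem:doubling} with $C\theta^m$ in place of $L$. For a set of $k$
of measure at least $1/2$, we find that $|F(k)|\geqslant\ee^{-C(L+m)}$, and
that $|F|\leqslant C|F(k)|$ on the complex disc of radius
$(R_0+5)\theta^{-m}$ around $k$. Each such $k$ lies within $R_0\theta^{-m}$
of a point $k'$ with $A^m(x+k'\ell)\in V_0+\ZZ^d$. By Montel's theorem, the
maximum of $|F|$ on $[k',k'+\theta^{-m}]$ is at least $|F(k)|/C$. All but
boundedly many of the points $k'$ are as required.
\end{proof}

We also need to keep random points away from the zeros of $\det B$.

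\begin{lemma}\label{lem:zeros}
Let\/ $P\neq0$ be a trigonometric polynomial on\/ $\TT^d$, and let\/ $b_j$ be
bounded, non-constant, i.i.d.\ random elements of\/ $\ZZ^d$. Then, there is
a\/ $C$ such that
\[
  \PP\Bigl(\bigl|P\bigl(x+\textstyle\sum_{j\geqslant1}A^{-j}b_j\bigr)\bigr|
  <\ee^{-L}\Bigr)\,\leqslant\,C\ee^{-L/C}\qquad
  \text{for all } x\in\RR^d,\ L\geqslant 0 .
\]
\end{lemma}

\begin{proof}
Let $z\ne0$ be a difference of two values of $b_j$. We can generate $b_j$ by
declaring $j$ \emph{active} with a fixed positive probability, in which case
a fair coin decides between these two values. Let $n_0,\dots,n_m$ be the
frequencies of $P$, and put $t_{ij}=(n_i-n_0)\cdot A^{-j}z$ for
$1\leqslant i\leqslant m$. By Fact~\ref{fact:galois}, all eigenvalues occur
in this linear recurrence in $j$. So, the maximum of $|t_{ij}|$ over $d$
consecutive indices is comparable with $\vartheta^{-j}$. For large $L$, we
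can thus choose disjoint sets $J_i\subset[1,L]$ with at least $L/C$ elements,
along which the numbers $|t_{ij}|$ lie in $[C^{-L},1/4]$ and decrease by
factors of at least $3$.

Except with probability $C\ee^{-L/C}$, every $J_i$ contains $L/C$ active
indices. Condition on everything but the coins at these indices. The random
point then reads $x_0+x_1+\dots+x_m$, with $x_0$ fixed and $x_i$ determined by
the coins in $J_i$. Let $\omega$ be the conditional probability that
$|P|<\eta$ at this point, and let $x_i'$ be independent copies of the $x_i$.
By $m$ applications of the Cauchy--Schwarz inequality, with probability at
least $\omega^{2^m}$, we have $|P|<\eta$ at all $2^m$ points that arise from
replacing some $x_i$ by $x_i'$. Except with probability $m2^{-L/C}$, all
numbers $|(n_i-n_0)\cdot(x_i'-x_i)|$ lie in $[C^{-L},1/2]$. If both events
occur, apply the operators
$F\mapsto F(\,\cdot+x_i'-x_i)-e(n_i\cdot(x_i'-x_i))F$ to $P$. They remove all
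frequencies except $n_0$, and show that $\eta\geqslant C^{-L}$. For smaller
$\eta$, we therefore have $\omega^{2^m}\leqslant m2^{-L/C}$.
\end{proof}

\section{Entropy along lines}\label{sec:entropy}

For a stationary process $\omega=(a_j)_{j\in\ZZ}$ with values in a digit
set, put
\[
  y\,=\,\pi\sum_{j\geqslant1}A^{-j}a_j,\qquad
  h\,=\,H(a_1\,|\,a_{\leqslant0}),\qquad
  h_\lambda\,=\,H(a_1\,|\,y,a_{\leqslant0}).
\]
So, $h_\lambda$ is the entropy that remains when the line through the coded
point in direction $\lambda$ is known.

\begin{prop}\label{prop:entropy}
If the process is ergodic and\/ $h_\lambda>0$, then\/
$h\geqslant h_\lambda+\Delta$.
\end{prop}

The proof uses exponential separation as in \cite{Hoch,JR}. In place of an
inverse theorem for entropy, it uses a drift argument in the spirit of
\cite{BQ}, together with the recurrence argument of \cite{EK}. We begin with
the separation.

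\begin{lemma}\label{lem:separation}
Let\/ $W$ be a random proper subspace of\/ $V$ whose law is\/ $A$-invariant.
For each\/ $C_1$, there is a\/ $C_2$ such that, with probability tending
to\/ $1$ as\/ $n\to\infty$, one has\/ $\dist(\pi z,W)\geqslant C_2^{-n}$ for
all\/ $z\in\ZZ^d$ with\/ $0<|z|\leqslant C_1^n$.
\end{lemma}

\begin{proof}
Write $A|_V=OS$ with commuting factors, $O$ orthogonal and $S$ positive
definite, and let $\mathbb{G}$ be the compact group generated by $O$. The
subspaces $S^nW$ converge to an $S$-invariant subspace. By Poincar\'e
recurrence, $W$ lies in its $\mathbb{G}$-orbit, and is thus $S$-invariant
itself. Hence, the law of $W$ is $\mathbb{G}$-invariant.

Fix $W$, and a unit functional $\varphi$ that vanishes on $W$ and is an
eigenvector of $S$. The function $g\mapsto\varphi(g^{-1}\pi z)$ on
$\mathbb{G}$ is a linear combination of characters that belong to eigenvalues
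of equal modulus. By Fact~\ref{fact:galois}, these characters remain distinct
on the identity component, and one coefficient has modulus at least
$|z|^{-d}/C$. By the Remez inequality for trigonometric polynomials, the set
where this function is smaller than $\eta|z|^{-d}$ in modulus has Haar
measure at most $C\eta^{1/C}$. Now, sum over $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\textnormal{\ref{prop:entropy}}]
Let $[\,\cdot\,]$ denote rounding to a unit grid in $V$. Given
$a_1,\dots,a_n$, the variable $[A^ny]$ takes boundedly many values. Also,
$H(a_1,\dots,a_n\,|\,y,a_{\leqslant0})=nh_\lambda$ by the chain rule. Hence,
\begin{equation}\label{eq:coarse}
  H\bigl([A^ny]\,\big|\,a_{\leqslant0}\bigr)\,\leqslant\,n(h-h_\lambda)+C .
\end{equation}

\emph{Step 1: A subspace of periods.}
Let $g$ be an independent standard Gaussian in $V$, and set
$s_n=\pi\sum_{j>-n}A^{-j}a_j$. The $\sigma$-algebras $\cF_n$ generated by
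$a_{\leqslant-n}$ and $s_n+g$ decrease to some $\cF_\infty$. Let
$F(\omega,g)$ be a bounded function that generates $\cF_\infty$ modulo null
sets. For each $n$, we can write
\begin{equation}\label{eq:tail}
  F(\omega,g)\,=\,F_n(a_{\leqslant-n},\,s_n+g)\qquad\text{a.s.}
\end{equation}
Let $W(\omega)$ be the closed group of all $v\in V$ with
$F(\omega,\cdot+v)=F(\omega,\cdot)$ a.e. It does not depend on the choice of
$F$, and it is a function of $a_{\leqslant0}$ by \eqref{eq:tail}. If $T$ is
the shift, the non-singular map $(\omega,g)\mapsto(T\omega,Ag)$ pulls
$\cF_{n+1}$ back to $\cF_n$. Thus, $W(T\omega)=AW(\omega)$. The distance from
the identity component of $W$ to its other components grows by a factor of at
least $\vartheta$ under $A$. By recurrence, $W$ is a subspace, and its
dimension is constant by ergodicity.

\emph{Step 2: One has $W=V$.}
Suppose not. Given $n$, put $b=\pi\sum_{j=1}^nA^{-j}a_j$, and let $q_t$ be the
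rounded orthogonal projection of $A^tb$ onto $(A^tW)^\perp$. Distinct words
$a_1\cdots a_n$ give distinct lattice points $\sum_jA^{n-j}a_j$. By
Lemma~\ref{lem:separation}, there is an integer $K$ such that $W$ and $q_{Kn}$
determine this word with probability $1-o(1)$. Let $\cG$ be generated by the
$a_j$ with $j\leqslant0$ or $n<j\leqslant(K+1)n$. Then,
\[
  H(a_1,\dots,a_n\,|\,\cG)\,\geqslant\,(K+1)nh-H(a_{n+1},\dots,a_{(K+1)n})
  \,=\,nh-o(n).
\]
So, $H(q_{Kn}|\cG)\geqslant nh-o(n)$, whereas \eqref{eq:coarse} gives
$H(q_t|\cG)\leqslant n(h-h_\lambda)+o(n)$ for $t=n+\lceil\sqrt n\,\rceil$.
For fixed $R$ and large $n$, there is thus a $t\in[n+\sqrt n,Kn]$ with
\[
  H(q_{t+R}\,|\,\cG,q_t)\,\geqslant\,Rh_\lambda/(2K).
\]
Draw two samples $\omega,\omega'$ independently, given $\cG$ and $q_t$. Under
this conditioning, $q_{t+R}$ takes at most $C^R$ values. If $\beta$ is the
probability that the two values of $q_{t+R}$ are neither equal nor adjacent,
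the last entropy is at most $C+\beta R\log C$. We fix $R$ so large that this
bounds $\beta$ from below, uniformly in $n$.

Now, shift both samples by $t$. Each has the law of the process. They agree
at all $j\leqslant-t$ and at all $|j|<\sqrt n$. With probability at least
$\beta$, the vector $v=s_t(\omega')-s_t(\omega)$ satisfies
$1/C\leqslant\dist(v,W(\omega))\leqslant C$, where $C$ depends on $R$ but not
on $n$. Here, the digits that were beyond $(K+1)n$ contribute only
$O(\vartheta^{-n})$ to $v$. By \eqref{eq:tail}, we have
$F(\omega',\cdot)=F(\omega,\cdot+v)$. Approximating $F$ by a function of $g$
and finitely many digits, we see that $F(\omega',\cdot)-F(\omega,\cdot)$
tends to $0$ in probability, in the Gaussian $L^1$-norm. On the other hand,
\[
  \inf\bigl\{\|F(\omega,\cdot+v)-F(\omega,\cdot)\|_1:
  1/C\leqslant\dist(v,W(\omega))\leqslant C\bigr\}\,>\,0\qquad\text{a.s.}
\]
by compactness modulo $W(\omega)$. This is a contradiction.

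\emph{Step 3: Conclusion.}
We now know that $\cF_\infty$ depends on $\omega$ only. Let $E_n$ be the
differential entropy of $s_n+g$ given $a_{\leqslant-n}$. By
\eqref{eq:coarse}, $E_n\leqslant n(h-h_\lambda)+C$. Write $g=g'+g''$ with
independent Gaussians, where $g'$ has the law of $A^{-1}g$. By stationarity,
$E_{n+1}-\Delta$ is the differential entropy of $s_n+g'$ given
$a_{\leqslant-n}$. In terms of mutual information, this means
\[
  E_{n+1}-E_n\,=\,\Delta-I(g'';\cF_n).
\]
Since $I(g'';\cF_n)\leqslant I(g'';g)<\infty$, reverse martingale convergence
gives $I(g'';\cF_n)\to I(g'';\cF_\infty)=0$. Hence, $E_n/n\to\Delta$, and
$\Delta\leqslant h-h_\lambda$.
\end{proof}

\begin{coro}\label{coro:slices}
Fix a digit set\/ $\cA$, a length vector\/ $\ell$, and\/ $R,s\geqslant0$.
Let\/ $\mathcal W_n(x)$ consist of the words in\/ $\cA^n$ with\/
$\sum_{j\leqslant n}A^{-j}a_j+A^{-n}u\in x+\RR\ell$ for some\/
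$|u|\leqslant R$. Then,
\[
  \limsup_{n\to\infty}\frac1n\log\,\sup_{x\in\RR^d}
  \sum_{\omega\in\mathcal W_n(x)}\sup_{\langle\omega\rangle}\|B_n\|^s
  \,\leqslant\,\sup_{\mu}\bigl((h(\mu)-\Delta)_++s\chi(\mu)\bigr),
\]
where\/ $\langle\omega\rangle$ is the cylinder of\/ $\omega$, and\/ $\mu$
runs through the ergodic measures on\/ $\cA^{\NN}$.
\end{coro}

\begin{proof}
Take a sequence of pairs $(n,x)$ that realises the left-hand side. In each
cylinder, choose a point where the supremum is attained, and give it a
probability proportional to $\|B_n\|^s$. The logarithm of the sum then equals
$H(a_1,\dots,a_n)+s\,\EE\log\|B_n\|$. Let $\mu$ be a limit of the averages of
the first $n$ shifts of this law. By subadditivity, the second term is at
most $n(s\chi(\mu)+o(1))$; see \cite[Lemma~2.3]{CFH}.

The digits $a_1,\dots,a_j$ determine the position on the line up to
$C\theta^{-j}$. They thus determine $y_j=\pi\sum_{i>j}A^{j-i}a_i$ up to an
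error of $C|\ell^{(j)}-\lambda|+C\vartheta^{j-n}$. The conditional entropy of
a finite-valued variable, given one with values in a compact space, is a
concave and upper semi-continuous function of their joint law. It follows
that $H(a_1,\dots,a_n)\leqslant n(h_\lambda(\mu)+o(1))$. Both $h_\lambda$ and
$\chi$ are the averages of their values on the ergodic components, since the
component is a function of the past. Now, apply
Proposition~\ref{prop:entropy}.
\end{proof}

\section{Gibbs-type properties}\label{sec:gibbs}

To turn \eqref{eq:lower} into a counterpart of \eqref{eq:upper}, we need to
know that no reduced analytic row annihilates $\Sigma_{x,\lambda}$.

\begin{prop}\label{prop:mass}
Let\/ $x\in\RR^d$, and let\/ $v\not\equiv0$ be a reduced analytic row on an
open interval\/ $I$. Then, $\sigma_{x,\lambda,v}(I)>0$.
\end{prop}

\begin{proof}
Suppose that the measure vanishes. For a legal bi-infinite word $u$, define
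$z_0=0$ and $z_{j+1}=z_j+\be_{u_j}$, and consider the tempered distribution
\[
  \Theta_u(k)\,=\,\sum_{j\in\ZZ}e\bigl((x+k\lambda)\cdot z_j\bigr)\be_{u_j}.
\]
For $\varphi\in C_c^\infty(I)$, the modulus of the Fourier transform of
$\varphi v\Theta_u$ is a continuous function on the tiling hull, read along an
orbit. By Plancherel's formula on large supertiles, its mean square is
$\int|\varphi|^2\dd\sigma_{x,\lambda,v}=0$. By minimality, $v\Theta_u=0$ on
$I$ for every $u$.

Write $\Theta_u=\Theta_u^++\Theta_u^-$, according to $j\geqslant0$ and $j<0$.
The functions $v\Theta_u^+$ and $-v\Theta_u^-$ are holomorphic on opposite
sides of $I$, are bounded by $C/|\mathrm{Im}\,k|$, and have the same
distributional boundary values. They thus glue to a holomorphic function
$\psi_u$ on a disc centred on $I$, and the $\psi_u$ are uniformly bounded on
a smaller disc. If $u$ and $u'$ agree on $[0,L)$, or on $[-L,0)$, then
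$\psi_u-\psi_{u'}$ is exponentially small in $L$ on a fixed disc off the real
axis. By the three circles theorem, it is $O(\ee^{-L/C})$ on a fixed interval
$I'\subset I$.

Link two legal two-letter words if they share their first or their last
letter. The resulting graph is connected. Indeed, if $S$ and $S'$ are the sets
of first and last letters in a component, then $\sum_S\nu_j=\sum_{S'}\nu_j$.
So, $S=S'$ by Fact~\ref{fact:galois}, and $S$ is the whole alphabet by
primitivity. Consequently, for all $u$ with a boundary of level-$n$
supertiles at the origin, the functions $\psi_u$ agree on $I'$ with a single
function $\psi_n$, up to $O(\ee^{-\theta^n/C})$.

Suppose that such a $u$ continues with the supertile $\varrho^n(j)$, and let
$u'$ be its shift past this supertile. With $\xi=x+k\lambda$, we have
$vB_n(\xi)\be_j=\psi_u-e((A^n\xi)_j)\psi_{u'}$. Hence,
$vB_n(\xi)=\psi_n\kappa(A^n\xi)+O(\ee^{-\theta^n/C})$, and so
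$vG_n(\xi)=O(\ee^{-\theta^n/C})$ on $I'$. This contradicts
\eqref{eq:conorm} and \eqref{eq:logint}.
\end{proof}

Fact~\ref{fact:Sigma} and the compactness of $\cK$ make this uniform, after
shrinking $\Lambda$ if necessary.

\begin{coro}\label{coro:mass}
There is a\/ $\beta_0>0$ such that, for all\/ $x\in\RR^d$, $\ell\in\Lambda$,
$v\in\cK$ and all large\/ $m$,
\[
  \sigma_{x,\ell,v}([0,1])\geqslant\beta_0\qquad\text{and}\qquad
  \theta^{-m}\!\int_0^{1/2}|v(k)B_m(x+k\ell)|^2\dd k\,\geqslant\,\beta_0 .
\]
\end{coro}

Next, we look at the maximal growth rate.

\begin{lemma}\label{lem:max}
An ergodic measure with\/ $\chi(\mu)=\log\theta$ has entropy zero. If\/ $Z$
is the zero set of a non-zero trigonometric polynomial and\/ $\delta>0$, some
neighbourhood\/ $Z'$ of\/ $Z$ satisfies
\[
  \limsup_{n\to\infty}\,\theta^{-n}\!\int_{Z'}\|B_n(x)\|^2\dd x\,<\,\delta .
\]
\end{lemma}

\begin{proof}
Use the norm $\sum_j\lambda_j|c_j|$ on columns. Then,
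$g=\theta^{-m}\|B_m\|\leqslant1$. If $g(x)=1$, there is a $j$ such that
$x\cdot z\in\ZZ$ for every displacement $z\in\ZZ^d$ between equal letters in
$\varrho^m(j)$. For large $m$, these displacements include
$z,Mz,\dots,M^{d-1}z$ for some $z\neq0$, which span $\QQ^d$. So, $g=1$ only on
a finite set, and submultiplicativity gives the first claim.

If $\Sigma_{x,\lambda}$ has an atom at $k$, then \eqref{eq:scaling} shows that
$\theta^{-n}\|B_n(\xi)\|$ is bounded below for $\xi=x+k\lambda$. Thus,
$g(A^{mj}\xi)\to1$, and the orbit of $\xi$ has finitely many limit points. As
$A$ is expanding, $\xi$ is one of the countably many preperiodic points. So,
$\Sigma_{x,\lambda}$ has no atoms for a.e.\ $x$. For continuous
$\varphi\geqslant0$, Fubini's theorem and Fact~\ref{fact:Sigma} give
\[
  \limsup_{n\to\infty}\theta^{-n}\!\int\varphi\,\|B_n\|^2\,\leqslant\,
  C\int_{\TT^d}\int_{[0,1]}\varphi(x+k\lambda)\,
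  \tr\Sigma_{x,\lambda}(\mathrm{d}k)\dd x .
\]
This tends to $0$ as $\varphi\searrow\mathbf 1_Z$, because each line in
direction $\lambda$ meets $Z$ in a discrete set.
\end{proof}

\section{Irreducibility of the cocycle}\label{sec:irred}

\subsection{Passing close to the fixed point}
The broken line through the points $M^{-n}\ab(u)$, where $u$ runs through the
prefixes of $\varrho^n(j)$, converges uniformly to a curve
$\gamma_j\colon[0,\lambda_j]\to\RR^d$; compare \cite{Dek}. We parametrise it
such that $\lambda\cdot\gamma_j(t)=t$. Define an entire row function by
$\Phi_j(u)=\int_0^{\lambda_j}e(u\cdot\gamma_j(t))\dd t$. It is the limit of
the Riemann sums $\theta^{-n}\lambda^TB_n(A^{-n}u)$. In the product
$B_n(A^{-n}u)$, the first $n/2$ factors are exponentially close to $M$. Hence,
\begin{equation}\label{eq:pass}
  \theta^{-n}B_n(A^{-n}u)\,\longrightarrow\,\nu\,\Phi(u)
  \qquad\text{locally uniformly in } u .
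\end{equation}

\begin{lemma}\label{lem:indep}
The functions\/ $\Phi_1,\dots,\Phi_d$ are linearly independent over the germs
of algebraic functions of\/ $e(x_1),\dots,e(x_d)$.
\end{lemma}

\begin{proof}
Take a relation with minimal support, with one coefficient equal to $1$. It is
unique, and is thus preserved by analytic continuation along closed loops in
$\CC^d$. So, its coefficients are single-valued. Being algebraic, they have
only finitely many $\ZZ^d$-translates. They are therefore rational functions
of $e(x_1/N),\dots,e(x_d/N)$ for some $N$. Clearing denominators, we obtain a
relation
\[
  \sum_i r_i\,e(x\cdot t_i)\,\Phi_{j_i}(x)\,=\,0
\]
with distinct pairs $(t_i,j_i)$, where $t_i\in\QQ^d$ and the $r_i\in\CC$ are
not all zero.

This is a linear relation between measures on the curves
$t_i+\gamma_{j_i}$. Each of these measures is the lift of Lebesgue measure to
a graph over the coordinate $\lambda\cdot t$. The relation holds if and only
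if, for a.e.\ value of this coordinate, the coefficients of the curves through
any one point add up to zero. This is a finite linear system for the $r_i$,
with coefficients $0$ and $1$. We may thus assume that all $r_i$ are rational.

Then, $c(x)=\sum_ir_i\,e(x\cdot t_i)\be_{j_i}$ is non-zero, has rational
Taylor coefficients in the variable $2\pi\mathrm{i}x$, and satisfies
$\Phi c=0$. Its homogeneous part of lowest degree is annihilated by
$\Phi(0)=\lambda^T$. This contradicts Fact~\ref{fact:galois}.
\end{proof}

\begin{coro}\label{coro:pair}
There is a non-zero trigonometric polynomial whose zero set\/ $Z$ has the
following property. If\/ $x\notin Z$ and\/ $c,c'\in\CC^d\setminus\{0\}$,
some\/ $z\in\ZZ^d$ satisfies both\/ $\Phi(x+z)c\neq0$ and\/
$\Phi(x+z)c'\neq0$.
\end{coro}

\begin{proof}
The product $(\Phi c)(\Phi c')$ is the Fourier transform of a compactly
supported measure $m_{c,c'}$ that is bilinear in $(c,c')$. For $x\in\CC^d$, it
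vanishes on $x+\ZZ^d$ if and only if
$\sum_ze(x\cdot z)\,m_{c,c'}(\cdot+z)=0$. This is a system of polynomial
equations in the $e(\pm x_j)$, $c$ and $c'$. As projective space is complete,
the set of $x$ for which it has a solution with $c,c'\ne0$ is Zariski closed
in $(\CC^*)^d$. If this set were everything, there would be a solution
$(c,c')$ in algebraic functions. Then, $\Phi c\equiv0$ or $\Phi c'\equiv0$,
contrary to Lemma~\ref{lem:indep}.
\end{proof}

From now on, we enlarge $Z$ so that it contains the zeros of
$\kappa_1\det B$.

\subsection{A Markov chain on preimages}
On continuous Hermitian matrix functions on $\TT^d$, define the positive
operator
\[
  (\cL H)(x)\,=\,\frac1{\theta D}\sum_{Ax'=x}B(x')^*H(x')B(x').
\]
It satisfies $\int\tr\cL^nH=\theta^{-n}\int\tr(B_n^*HB_n)$. Since $A$ is
expanding, $\cL^n$ eventually maps every trigonometric polynomial into one
fixed space of finite dimension. For a trigonometric polynomial
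$H\geqslant0$ and large $n$, we thus have
\begin{equation}\label{eq:supmean}
  \sup\|\cL^nH\|\,\leqslant\,C\,\theta^{-n}\!\int\tr(B_n^*HB_n).
\end{equation}
In particular, $\cL$ is power bounded, and the Ces\`aro means of $\cL^nH$
converge uniformly for every $H$. Let $Q=\cL Q\geqslant 0$ be the limit for
$H=I$, and write $Q_x(c',c)=c^*Q(x)c'$ and $Q_x(c)=Q_x(c,c)$. The function
$Q$ is a non-zero trigonometric polynomial whose Fourier coefficients have
non-negative entries, so $Q_0(\nu)>0$. By \eqref{eq:pass} and
Corollary~\ref{coro:pair}, $Q(x)$ is positive definite for $x\notin Z$.

On the pairs $(x,c)$ with $Q_x(c)>0$, consider the Markov chain $(x_n,c_n)$
that moves to $(x',B(x')c)$, where $Ax'=x$, with probability
$Q_{x'}(B(x')c)/(\theta D\,Q_x(c))$. We denote its law by $\PP_{x,c}$. For a
second column $c'$, put $c_n'=B_n(x_n)c'$. This chain is a place-dependent
quantum trajectory, and the martingale argument below is modelled on
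\cite{MK,BFPP}. Call $x$ \emph{generic} if neither $x$ nor any of its iterated
preimages lies in $Z$. Almost every $x$ is generic.

\begin{lemma}\label{lem:sync}
Almost surely, $(x_n,\CC c_n)$ accumulates at\/ $(0,\CC\nu)$. If\/ $x$ is
generic and\/ $c'\neq0$, then\/ $(x_n,\CC c_n,\CC c'_n)$ almost surely
accumulates at\/ $(0,\CC\nu,\CC\nu)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:supmean} to $H=\varphi I$, where $\varphi$ is a trigonometric
polynomial that majorises the indicator function of a neighbourhood $Z'$ of
$Z$. By Lemma~\ref{lem:max}, $\limsup_n\PP_{x,c}(x_n\in Z')$ can be made
arbitrarily small. So, almost surely, some compact set that is disjoint from
$Z$ is visited infinitely often. Fix such a set, and a neighbourhood of the
desired limit. By Corollary~\ref{coro:pair}, compactness and \eqref{eq:pass},
there is a $t$ such that, from any state over this set, one of the preimages
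$A^{-t}(x_n+z)$ leads into the neighbourhood. Its probability is bounded
below, because $Q_0(\nu)>0$. The conditional Borel--Cantelli lemma gives the
claim.
\end{proof}

We draw three conclusions. Let $s_2(\cdot)$ denote the second singular value.

\begin{prop}\label{prop:irred}
The following statements hold.
\begin{enumerate}\itemsep=2pt
\item If\/ $G\not\equiv0$ is an entire matrix function on\/ $\CC^d$ with
  reduced rows, there are\/ $m\in\NN$ and\/ $\zeta\in A^{-m}\ZZ^d$ with\/
  $G(\zeta)B_m(\zeta)\nu\neq0$.
\item For each\/ $\delta>0$, there is an\/ $\eta>0$ with the following
  property. For any\/ $\eta'>0$, all large\/ $m$, and every measurable field
  of unit columns\/ $c(x)$, the integral of\/ $\theta^{-m}\|B_m\|^2$ over the
  set of\/ $\xi\in\TT^d$ with
\[
  s_2(B_m(\xi))>\eta'\|B_m(\xi)\|\qquad\text{or}\qquad
  |B_m(\xi)\,c(A^m\xi)|<\eta\|B_m(\xi)\|
\]
  is at most\/ $\delta$.
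\item One has\/ $\chi(\mu_0)<\frac12\log\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $H_0$ be the $\ZZ^d$-periodisation of $\varphi\,G^*G$, for a bump
function $\varphi\geqslant0$, and let $H\leqslant CQ$ be the Ces\`aro limit of
$\cL^nH_0$. By Proposition~\ref{prop:mass} and Fatou's lemma,
$\int\tr H>0$. If the claim fails, then $H_0$ contributes nothing at the
preimages of $0$, and so $\nu^*H(0)\nu=0$. The quotient
$c_n^*H(x_n)c_n/Q_{x_n}(c_n)$ is a bounded martingale, and its limit is then
$0$ by Lemma~\ref{lem:sync}. This gives $H=0$, a contradiction.

(2) Let $x$ be generic and $c,c'\ne0$. Under $\PP_{x,c}$, the sequence
\[
  X_n\,=\,Q_{x_n}(c_n',c_n)/Q_{x_n}(c_n)
\]
is a martingale, and $Y_n=Q_{x_n}(c_n')/Q_{x_n}(c_n)\geqslant|X_n|^2$ is a
supermartingale. So, $X_n$ converges to some $r(c')$, which is linear in $c'$.
The difference
\[
  R_n\,=\,Y_n-|X_n|^2\,=\,Q_{x_n}(c_n'-X_nc_n)/Q_{x_n}(c_n)
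\]
converges as well, and it bounds the conditional variance of $r(c')$ at time
$n$. By Lemma~\ref{lem:sync}, $\liminf R_n/|X_n|^2=0$. Hence, $R_n\to0$.
Moreover, the conditional probability of $r(c')=0$ at time $n$ is at most
$R_n/|X_n|^2$, so $r(c')\neq0$ a.s.\ by L\'evy's zero-one law. By compactness,
\[
  \sup_{|c'|=1}\PP_{x,c}\bigl(|r(c')|\leqslant2\eta\|r\|\bigr)
  \,\longrightarrow\,0\qquad\text{as }\eta\to0 .
\]
Choose an open $Z'$ by Lemma~\ref{lem:max}, for $\delta/2$. Outside $Z'$, the
matrix $Q$ is uniformly positive definite. At the times $m$ with
$x_m\notin Z'$, we thus have $B_m(x_m)=c_m\,r+o(|c_m|)$. Finally, for
$E\subset\TT^d\setminus Z'$,
\[
  \theta^{-m}\!\int_E\|B_m\|^2\,\leqslant\,C_{Z'}\int_{\TT^d}\sum_j
  Q_x(\be_j)\,\PP_{x,\be_j}(x_m\in E)\dd x ,
\]
and the claim follows by dominated convergence.

(3) Let $x_0$ be Haar distributed, let $c_0$ be an independent uniform unit
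vector, and now choose the preimages \emph{uniformly}. The increments of
$\log(\theta^{-n}Q_{x_n}(c_n))$ are $\log(D\omega)$, where $\omega$ is the
probability that the above chain assigns to the chosen step. Their conditional
mean is non-positive by Jensen's inequality. Near $(0,\CC\nu)$, it is at most
$-1/C$, since one step has $\omega$ close to $\theta/D\neq1/D$. Each $x_n$ is
Haar distributed. As in Lemma~\ref{lem:sync}, the state at time $n$ is
therefore near $(0,\CC\nu)$ with probability at least $1/C$, for all large $n$.
Since $\log\det Q$ is integrable, we get
\[
  2n\chi(\mu_0)-C\,\leqslant\,\EE\log|c_n|^2\,\leqslant\,
  n\log\theta-n/C+C . \qedhere
\]
\end{proof}

\section{Restricted digit sets and typical lines}\label{sec:typical}

We call $(h,\chi)$ \emph{admissible} if $\chi=p'(s)$ and $h=p(s)-s\chi>\Delta$
for some $s>0$ at which $p$ is differentiable. Fix such a pair in this section
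and the next. Our first aim is a horseshoe with these data, on which the
cocycle recovers from any disturbance.

\begin{lemma}\label{lem:horseshoe}
For\/ $\eps>0$, there are\/ $N\in\NN$, a digit set\/ $\cA$ for\/ $A^N$ with\/
$|\cA|\geqslant\ee^{N(h-\eps)}$, an open ball\/ $U\subset\RR^d$ and a cone\/
$\cC\subset\CC^d$ with the following properties.
\begin{enumerate}\itemsep=2pt
\item For\/ $b\in\cA$, the map\/ $f_b(u)=A^{-N}(b+u)$ sends\/ $\overline U$
  into\/ $U$, and\/ $\|B_N\circ f_b\|<\ee^{N(\chi+\eps)}$ on\/ $\overline U$.
\item Given\/ $u\in U$ and a cycle\/ $c$ at\/ $u$, call\/ $b$
  \emph{successful} if\/ $c'=B_N(f_b(u))c$ lies in\/ $\cC$ and\/
  $|c'|\geqslant\ee^{N(\chi-\eps)}|c|$. Then, at least\/ $|\cA|/d$ digits are
  successful, and all are if\/ $c\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be an ergodic maximiser in \eqref{eq:vp}. It has entropy $h$ and
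exponent $\chi$, and we also view it as a measure on $\TT^d$.

\emph{Step 1: One has $\mu(Z)<1$.}
A unit segment in direction $\lambda$ meets $Z$ in at most $C$ points. Given
$m$, compactness provides a $\rho>0$ such that the $\rho$-neighbourhood of $Z$
meets each such segment in a set that is covered by $C$ intervals of length
$\theta^{-m}$. By iteration, the points whose first $n$ iterates stay in this
neighbourhood have Haar measure at most $(C\theta^{-m})^{\lfloor n/m\rfloor}$.
If $\mu(Z)=1$, they include $x+A^{-n}u$ for all $x$ in the support of $\mu$
and all $|u|<\rho$. Then, at most $C_mD^n(C^{1/m}/\theta)^n$ words of length
$n$ have positive measure. This gives $h\leqslant\Delta$, a contradiction.

\emph{Step 2: Many words with large $G_N$.}
Fix a compact set $X$ that is disjoint from $Z$ and has $\mu(X)>0$. For
a.e.\ $x\in X$, we claim that $\|G_N(x)\|\geqslant\ee^{N(\chi-o(1))}$ along
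the times $N$ with $A^Nx\in X$. At these times, $|vG_N(x)|$ is comparable with
$|vB_N(x)\wedge\kappa(x)B_N(x)|$, and $\kappa(x)$ has Lyapunov exponent $0$.
If $\chi>0$, the claim follows from the multiplicative ergodic theorem
\cite{Ruelle}. If $\chi=0$, then $h=p(s)\geqslant\log D$, so $\mu=\mu_0$. The
determinant of $B_N$ on cycles is comparable with $|\det B_N|$, and the claim
follows from $\int\log|\det B|\geqslant0$.

Put $F_N(u)=G_N(A^{-N}u)$. By the Shannon--McMillan--Breiman theorem, for
infinitely many $N$, there are $\ee^{N(h-o(1))}$ points $u_0$, which are
$1$-separated modulo $A^N\ZZ^d$, with $A^{-N}u_0\in X$ and
$\|F_N(u_0)\|\geqslant\ee^{N(\chi-o(1))}$.

\emph{Step 3: A limit profile.}
Let $0<\eps'<\log\vartheta$ be small compared with $\eps$ and $s\eps$, and set
$K=2\log(\theta)/\eps'$. For each $u_0$, let $u_1$ maximise
$\|F_N(u)\|(1+|u-u_0|)^{-K}$ over $\RR^d$. As $\|F_N\|\leqslant C\theta^N$, we
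have $|u_1-u_0|\leqslant\ee^{\eps'N}$. Let $a$ be a lattice point nearest to
$u_1$, and put $m_a=\|F_N(u_1)\|\geqslant\ee^{N(\chi-o(1))}$. Then,
\[
  \|F_N(a+u)\|\,\leqslant\,C\,m_a(1+|u|)^K\qquad\text{for } u\in\RR^d .
\]
The functions $F_N(a+\cdot)/m_a$ have bounded frequencies. By the
Phragm\'en--Lindel\"of principle, they form a normal family of entire
functions, and no limit is zero.

This produces at least $\ee^{N(h-2d\eps')}$ residue classes $a$. By
\eqref{eq:pressure}, at most $\ee^{N(h-s\eps/2+o(1))}$ of them violate
$\sup_{|u|\leqslant N}\|B_N(A^{-N}(a+u))\|\leqslant\ee^{N(\chi+\eps/2)}$, and
we discard these. By compactness and the pigeonhole principle, along a
subsequence, we can retain $\ee^{N(h-\eps/2)}$ classes, with representatives
such that
\[
  A^{-N}a\,\longrightarrow\,x_*\notin Z\qquad\text{and}\qquad
  F_N(a+\cdot)/m_a\,\longrightarrow\,G\not\equiv0 ,
\]
uniformly in $a$. The rows of $G$ are reduced.

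\emph{Step 4: Closing up.}
By Proposition~\ref{prop:irred}(1), there is a $\zeta=A^{-m}z_0$ with
$c_*=G(\zeta)B_m(\zeta)\nu\ne0$. By Corollary~\ref{coro:pair}, there are
$z_1,\dots,z_d\in\ZZ^d$ such that the rows $\Phi(x_*+z_i)$ are linearly
independent and none of them annihilates $c_*$. Choose a ball $U$ around
$x_*$, a conical neighbourhood $\cC$ of $\CC c_*$ and an $\eta>0$ such that,
for $u\in U$, the inequality $|\Phi(u+z_i)c|\geqslant\eta|c|$ holds for at
least one $i$ if $c$ is arbitrary, and for all $i$ if $c\in\cC$.

Take $t$ large, and then $N$ much larger. As digits for $A^{N+m+t}$, we use
$b=A^{m+t}a+A^tz_0+z_i$. With $u'=\zeta+A^{-m-t}(u+z_i)$, the matrix in (2)
is
\[
  B_N\bigl(A^{-N}(a+u')\bigr)\;B_m(u')\;B_t\bigl(A^{-t}(u+z_i)\bigr).
\]
Suppose that $|\Phi(u+z_i)c|\geqslant\eta|c|$. By \eqref{eq:pass}, the last
factor maps $c$ close to the direction of $\nu$. On cycles at $u'$, the first
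factor equals $F_N(a+u')/\kappa_1(u')$. So, the image of $c$ lies in $\cC$ and
has length at least $m_a|c|/C$, with $C$ independent of $N$. All claims
follow, with $N+m+t$ in place of $N$.
\end{proof}

We say that $\xi\in\TT^d$ is \emph{$(n,\eps)$-good} if
\[
  \|G_n(\xi)\|\geqslant\ee^{n(\chi-\eps)}\quad\text{and}\quad
  \|B_n(\xi+A^{-n}u)\|\leqslant\ee^{n(\chi+\eps)}
  \ \text{ for all } u\in\CC^d \text{ with } |u|\leqslant5|\lambda| .
\]

\begin{prop}\label{prop:typical}
For all\/ $\eps,\delta,\rho>0$, there are arbitrarily large\/ $n$ such that
\[
  \Leb\{k\in[0,\rho]: x+k\lambda\text{ is } (n,\eps)\text{-good}\}
  \,\geqslant\,\theta^{-n}\ee^{n(h-\Delta-\eps)}
\]
holds for all\/ $x\in\TT^d$ outside a set of Haar measure\/ $\delta$.
\end{prop}

\begin{proof}
We may assume $\eps<h-\Delta$. Apply Lemma~\ref{lem:horseshoe} with $\eps/4$,
and let $n=rN$. Let $Y\subset\TT^d$ consist of the points
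\[
  \xi_0\,=\,\sum_{j=1}^rA^{-Nj}b_j+A^{-n}u,\qquad b_j\in\cA,\ u\in[0,1)^d ,
\]
with the uniform distribution. Its Haar measure is $|Y|=|\cA|^rD^{-n}$. By
Corollary~\ref{coro:slices}, for $A^N$ and $s=0$,
\begin{equation}\label{eq:supslice}
  \sup_x\,\Leb\{k\in[0,\rho]:x+k\lambda\in Y\}\,\leqslant\,|Y|\,\ee^{n\eps_n},
  \qquad\text{with } 1/n\leqslant\eps_n\to0 .
\end{equation}

We perturb $\xi_0$ in two ways. Let $\cN$ be the set of sums
$\sum_{j\leqslant n}A^{-j}d_j$ with $d_j\in\cD-\cD$, in which at most
$n\eps_n^{1/3}$ terms are non-zero. So, $|\cN|=\ee^{o(n)}$. An element
$\zeta\in\cN$ will move $\xi_0$ onto a prescribed line. To control the zeros
of $\det B$ afterwards, we add an independent random vector
$\zeta'=\sum_{j\geqslant1}\iota_jA^{-Nj}\be_1$, where the
$\iota_j\in\{0,1\}$ are i.i.d.\ with a small mean $\gamma$.

\emph{Step 1: Perturbed points are good.}
Write $\xi=\xi_0+\zeta+\zeta'$ as
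$\sum_{j\leqslant r}A^{-Nj}(b_j+g_j)+A^{-n}u_r$, with bounded $g_j\in\ZZ^d$
and bounded $u_r$. Starting from $c_r=\Pi(u_r)\be_2$, define
\[
  u_{j-1}=A^{-N}(b_j+g_j+u_j),\qquad c_{j-1}=B_N(u_{j-1})c_j .
\]
Then, $c_j$ is a cycle at $u_j$, $|c_r|\geqslant|\kappa_1(u_r)|$, and
$c_0=G_n(\xi)\be_2$. Call $j$ \emph{calm} if $j\leqslant r-L$ and
$g_j=\dots=g_{j+L}=0$. For a suitable constant $L$, this implies $u_j\in U$.
Call $j$ \emph{regular} if it is calm and $b_j$ is successful for
$(u_j,c_j)$. With $\varphi_j=-\log|\det B_N(u_{j-1})|$, consider the
conditions
\begin{itemize}\itemsep=2pt
\item[(a)] at most $\sqrt\gamma\,r$ indices are not regular;
\item[(b)] $\sum_j\min\{(\varphi_j-K)_+,K'\}\leqslant\eps n/8$;
\item[(c)] $\sum_j(\varphi_j-K-K')_+-\log|\kappa_1(u_r)|\leqslant\eps n/8$.
\end{itemize}
Every factor $B_N(u_{j-1})$ shrinks vectors by at most $C\ee^{\varphi_j}$. So,
if $\gamma$ is small in terms of $K$, the three conditions give
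$|c_0|\geqslant\ee^{n(\chi-\eps)}$. The upper bound in the definition of a good
point follows from (a) and Lemma~\ref{lem:horseshoe}(1), provided that $L$ was
taken large enough. Thus, (a)--(c) imply that $\xi$ is $(n,\eps)$-good.

Let $\eta=\delta/7$. We choose $K$, $\gamma$, $K'$ and $r$, in this order.

For (a), fix $u$, $\zeta$ and $\zeta'$. Except on an event for $\zeta'$ of
probability $o(1)$, at most $3\gamma r$ of the $g_j$ are non-zero. Then, at
most $(L+1)(3\gamma r+1)$ indices are not calm, and the calm ones form at most
$3\gamma r+1$ runs. Reveal $b_r,b_{r-1},\dots$ in turn. Within a run, each
index is regular with conditional probability at least $1/d$, and after the
first regular index, the rest of the run is regular. For small $\gamma$,
Chernoff's bound shows that (a) fails with probability at most
$\ee^{-r/C}$. As $|\cN|=\ee^{o(n)}$, condition (a) holds for all
$\zeta\in\cN$ simultaneously, with probability $1-o(1)$.

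The summands in (b) are values of a continuous function on $\TT^d$. Hence,
$\zeta$ changes the sum by $o(n)$, uniformly in $\zeta$. The same is true if
$u$ is replaced by an infinite tail of random digits. By
Lemma~\ref{lem:zeros} for the $b_j$, the mean of each summand is then at most
$C\ee^{-K/C}$, whatever $\gamma$ and $K'$ are. So, if $K$ is large, (a) and (b)
hold for all $\zeta\in\cN$ with probability at least $1-\eta^2$.

Finally, we use Lemma~\ref{lem:zeros} for $\zeta'$. If $K'$ and $r$ are large,
then (c) holds with probability at least $1-\eta$, for any fixed $\xi_0$ and
$\zeta$. Altogether, there is a set $Y'\subset Y$ with
$|Y'|\geqslant(1-\eta)|Y|$ such that
\begin{equation}\label{eq:robust}
  \PP_{\zeta'}\bigl(\xi_0+\zeta+\zeta'\text{ is }(n,\eps)\text{-good}\bigr)
  \,\geqslant\,1-2\eta\qquad\text{for all }\xi_0\in Y',\ \zeta\in\cN .
\end{equation}

\emph{Step 2: Concentration.}
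Let $g(x)=\Leb\{k\in[0,\rho]:x+k\lambda\in Y'\}$. Each fibre of the map $A^n$
on $\TT^d$ contains exactly $|\cA|^r$ points of $Y$. By Markov's inequality,
the mean of $g$ over a fibre is at least $\rho|Y|/2$, except for a set of
fibres of measure $2\eta$. By \eqref{eq:supslice}, we then have
$g\geqslant\rho|Y|/4$ on a proportion $\frac{\rho}{4}\ee^{-n\eps_n}$ of the
fibre. The coding identifies the fibre with $\cD^n$. By the blowing-up lemma
\cite{Marton}, a subset of $\cD^n$ of proportion $\ee^{-O(n\eps_n)}$ has all
but a proportion $o(1)$ of $\cD^n$ within Hamming distance $n\eps_n^{1/3}$.

So, for all $x$ outside a set of measure $3\eta$, there is a $\zeta\in\cN$ with
$g(x-\zeta)\geqslant\rho|Y|/4$. By \eqref{eq:robust}, with probability at least
$1-4\eta$, the point $x+\zeta'+k\lambda$ is good for a set of $k\in[0,\rho]$ of
measure at least $\rho|Y|/8$. For Haar distributed $x$, the point $x+\zeta'$
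is Haar distributed as well, and the claim follows.
\end{proof}

\section{From typical lines to all lines}\label{sec:all}

In this section, it is essential that the constants $C$ and $\beta_1$ depend
only on $\varrho$. We first replace the matrix norm by the action on an
arbitrary element of $\cK$.

\begin{lemma}\label{lem:favourable}
There is a\/ $\beta_1>0$ such that, for all\/ $\eps,\delta>0$, the following
holds for some arbitrarily large\/ $n$ and all\/ $y\in2V_0$ outside a set of
measure\/ $\delta$. For each\/ $v\in\cK$, there is a\/
$4\theta^{-n}$-separated set\/ $\Gamma(y,v)\subset[0,3/4]$ of\/
$\lceil\ee^{n(h-\Delta-2\eps)}\rceil$ points\/ $k$ such that
\[
  |v'(k)G_n(y+k\lambda)|\geqslant\ee^{n(\chi-2\eps)}\quad\text{and}\quad
  \|B_n(y+k\lambda+A^{-n}u)\|\leqslant\ee^{n(\chi+2\eps)},
\]
for all\/ $v'\in\cK$ with\/ $\max_{[0,1]}|v'-v|\leqslant\beta_1/2$ and all\/
$u\in\CC^d$ with\/ $|u|\leqslant5|\lambda|$.
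\end{lemma}

\begin{proof}
Let $\delta'$ be small in terms of $\delta$, and take $\eta$ from
Proposition~\ref{prop:irred}(2) for $\delta'$. Then, choose $\eta'$ small, $m$
large and $\rho$ small, in this order. Apply Proposition~\ref{prop:typical},
with a large length $n'$ and an exceptional set of measure
$\delta'\theta^{-m}/C$. For each non-exceptional $x$, the pigeonhole principle
gives a unit column $c(x)$, measurable in $x$, and a
$4\theta^{-n'}$-separated set of at least
$\ee^{n'(h-\Delta-\eps)}/C_\rho$ times $t\in[0,\rho]$ with the following
property. The point $x+t\lambda$ is $(n',\eps)$-good, and
$G_{n'}(x+t\lambda)$ has a leading left singular vector within distance $\rho$
of $c(x)$.

Let $E\subset\TT^d$ consist of the points that are excluded in
Proposition~\ref{prop:irred}(2), together with those whose image under $A^m$ is
exceptional. Then, $\theta^{-m}\int_E\|B_m\|^2\leqslant2\delta'$. By Fubini's
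theorem, for $y\in2V_0$ outside a set of measure $\delta$, the integral of
$\theta^{-m}\|B_m(y+k\lambda)\|^2$ over all $k\in[0,1]$ with
$y+k\lambda\in E$ is at most $\beta_0/2$. The integral over all of $[0,1]$ is
at most $C$. Given $v\in\cK$, Corollary~\ref{coro:mass} thus provides a
$k_0\in[0,1/2]$ with $\xi=y+k_0\lambda\notin E$ and
\[
  |v(k_0)B_m(\xi)|^2\,\geqslant\,\beta_1^2\bigl(\|B_m(\xi)\|^2+\theta^m\bigr),
\]
where $\beta_1>0$ depends only on $\varrho$. For $v'$ as in the statement, we
get $|v'(k_0)B_m(\xi)|\geqslant\frac12\beta_1\|B_m(\xi)\|$. Up to a relative
error $\eta'$, the matrix $B_m(\xi)$ has rank one. Since $\xi\notin E$, this
implies
\[
  |v'(k_0)B_m(\xi)\,c(A^m\xi)|\,\geqslant\,
  \tfrac14\eta\beta_1\|B_m(\xi)\|\,\geqslant\,\tfrac14\eta\beta_1^2 .
\]
For small $\rho$, half of the last bound survives when $k_0$ and $c(A^m\xi)$
are moved by at most $\rho$. Now, put $n=m+n'$, and take the points
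$k=k_0+\theta^{-m}t$, with the times $t$ that belong to $A^m\xi$. The claims
follow from $G_n(x)=B_m(x)G_{n'}(A^mx)$ when $n'$ is large.
\end{proof}

A \emph{state} is a triple $\mathbf s=(y,\ell,v)\in V_0\times\Lambda\times\cK$.
A state $\mathbf s'=(y',\ell^{(n)},v')$ is an \emph{$n$-descendant} of
$\mathbf s$ at $k\in[0,1-\theta^{-n}]$, with \emph{amplitude} $b$, if
$A^n(y+k\ell)\in y'+\ZZ^d$ and
\[
  \sigma_{\mathbf s}(k+\theta^{-n}E)\,\geqslant\,
  b^2\,\theta^{-2n}\sigma_{\mathbf s'}(E)
  \qquad\text{for all Borel sets } E\subset[0,1].
\]
Its \emph{norm} is the supremum of $\|B_n(y+t\ell)\|$ over
$|t-k|\leqslant2\theta^{-n}$. When descendants are composed, amplitudes
multiply, and norms are submultiplicative as long as $\theta^n\geqslant2$ in
each step. By the choice of $V_0$, distinct positions $k$ are
$3\theta^{-n}$-separated.

\begin{prop}\label{prop:all}
For each\/ $\eps>0$, there are an arbitrarily large\/ $n$ and a neighbourhood
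of\/ $\lambda$ with the following property. Every state with\/ $\ell$ in this
neighbourhood has\/ $n$-descendants at\/ $\ee^{n(h-\Delta-\eps)}$ or more
distinct positions, with amplitude at least\/ $\ee^{n(\chi-\eps)}$ and norm at
most\/ $\ee^{n(\chi+\eps)}$.
\end{prop}

\begin{proof}
It suffices to prove this with $C\eps$ in place of $\eps$, for small $\eps$.
Fix a finite $\beta_1/2$-net in $\cK$, and assign to each $v\in\cK$ a nearest
net point, its \emph{label}. Let $\delta$ be small, take a large $n$ from
Lemma~\ref{lem:favourable}, and set
\[
  P=\lceil\ee^{n(h-\Delta-2\eps)}\rceil,\qquad
  m=\lceil5\eps n/\log\vartheta\rceil,\qquad N=n+m .
\]
The images under $A^{-N}$ of the cubes of a unit grid in $V$ are called
\emph{cells}. A cell is \emph{favourable} if it contains a point $y_0$ to which
Lemma~\ref{lem:favourable} applies, and we then fix one such point. At most
$C\ee^{N\Delta}$ cells meet $V_0$, and at most $C\delta\ee^{N\Delta}$ of these
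are unfavourable.

\emph{Step 1: A random zoom.}
Let $(y,\ell,v)$ be a state, where $\ell$ is close to $\lambda$ in terms of
$N$. Suppose first that the cell of $y$ is favourable, and let $v_0$ be the
label of $v$. For $k\in\Gamma(y_0,v_0)$, we have
$y+k\ell=y_0+k\lambda+A^{-n}u$ with $|u|\leqslant C\ee^{-5\eps n}$. By Cauchy's
estimate, $|v^{k,n}(0)|\geqslant\frac12\ee^{n(\chi-2\eps)}$, while
$|v^{k,n}|\leqslant C\ee^{n(\chi+2\eps)}$ on $\{|t|<4\}$. Apply
Lemma~\ref{lem:clean} to each normalised $v^{k,n}$, with $L=5\eps n$, and use
\eqref{eq:lower} twice. This gives at least $P\theta^m/C$ descendants of level
$N$, with amplitude at least $\ee^{N(\chi-C\eps)}$ and norm at most
$\ee^{N(\chi+C\eps)}$. We put $S=P\theta^m$ in this case.

If the cell is unfavourable, we put $S=\theta^N$. Lemma~\ref{lem:clean} then
gives at least $S/C$ descendants of level $N$, with amplitude at least $C^{-N}$
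and norm at most $C^N$.

In both cases, we move to one of these descendants, chosen uniformly. This
defines a Markov chain of states $(y_j,\ell_j,v_j)$. A step at position $k$ has
the \emph{digit} $a_{j+1}=A^N(y_j+k\ell_j)-y_{j+1}\in\ZZ^d$. Since
$A^{-N}a_{j+1}\in3V_0+[0,1]\lambda$, all digits belong to one digit set for
$A^N$. We note that
\begin{equation}\label{eq:recursion}
  y_j\,=\,A^{-N}(\pi a_{j+1}+y_{j+1})+O(|\ell_j-\lambda|).
\end{equation}
Given the whole history, the next digit is uniformly distributed on at least
$S/C$ values. Given only the cell and the label, it can take at most $CS$
values. Indeed, it lies in $P$ tubes of length $\theta^m$, or in one tube of
length $\theta^N$, and these tubes have bounded width.

\emph{Step 2: Unfavourable steps are rare.}
Consider any sequence of initial states with $\ell\to\lambda$, and run the chain
for $r\to\infty$ steps. Look at it from a uniformly chosen time, and pass to a
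limit. This yields a stationary process of digits, positions $y_j$, cells and
labels. By \eqref{eq:recursion}, it satisfies
$y_0=\pi\sum_{j\geqslant1}A^{-Nj}a_j$. Let $\widetilde h$ and
$\widetilde h_\lambda$ be its two entropies from Section~\ref{sec:entropy}.
Step~1 and the upper semi-continuity of conditional entropy give
\[
  \widetilde h_\lambda\,\geqslant\,\EE\log S-C,\qquad
  \widetilde h\,\leqslant\,H(a_1)\,\leqslant\,H(\text{cell})+\EE\log S+C .
\]
Given $y_0$ and the past, each value of $a_1$ has probability at most $1/2$,
since this inequality passes to weak limits. So, Proposition~\ref{prop:entropy}
applies to almost every ergodic component, and
$\widetilde h\geqslant\widetilde h_\lambda+N\Delta$. We conclude that
\[
  H(\text{cell})\,\geqslant\,N\Delta-C .
\]
If $\beta$ is the probability of an unfavourable cell, counting cells gives
$H(\text{cell})\leqslant N\Delta+C-\beta\log(1/\delta)$. Hence,
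$\beta\leqslant C/\log(1/\delta)$. As $C$ does not depend on $\delta$, we may
assume $\beta<\eps/2$.

\emph{Step 3: Counting.}
By Step~2, there are an arbitrarily large $r$ and a neighbourhood of $\lambda$
such that, from every initial state with $\ell$ in it, the expected number of
unfavourable steps among the first $r$ is at most $\eps r/2$. With probability
at least $1/2$, there are at most $\eps r$ of them. Each such path has
probability at most $P^{-(1-\eps)r}$, so there are at least
$\frac12P^{(1-\eps)r}$ such paths. They end in $rN$-descendants at distinct
positions, with amplitude at least $\ee^{rN(\chi-C\eps)}$ and norm at most
$\ee^{rN(\chi+C\eps)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\emph{The shape of $\tau$.}
By \eqref{eq:p02}, $\tau(0)=-1$ and $\tau(1)=0$, and all slopes of $\tau$ lie in
$[0,2]$. If $\tau$ were affine on $[0,1]$, a maximiser in \eqref{eq:vp} for
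$s=1$ would have entropy $\log D$ and exponent $\frac12\log\theta$. It would
then be $\mu_0$, contrary to Proposition~\ref{prop:irred}(3). Hence,
$\alpha_1<1<\alpha_0\leqslant2$.

If $\tau'(1+)=0$, then $p(s)=\Delta+s\log\theta$ for $s\geqslant2$. An ergodic
maximiser for $s=3$ would have exponent $\log\theta$ and entropy $\Delta>0$,
contrary to Lemma~\ref{lem:max}. So, $\alpha_1\geqslant\tau'(1+)>0=\tau(1)$.
Since $q\tau'(q+)-\tau(q)$ is right-continuous and non-increasing, we get
$q_c>1$, which proves (1). We also see that each point of differentiability
$s\in(0,2q_c)$ of $p$ gives an admissible pair.
\smallskip

\noindent\emph{Upper bounds for all lengths.}
The segment $J\ell$ is covered by finitely many lattice translates of the
compact set coded by $\cD^\NN$. The set coded by a cylinder of length $n$ meets
$J\ell$ in a set of diameter at most $C\theta^{-n}$. Let $0<s=2q\leqslant2$. By
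\eqref{eq:upper}, Corollary~\ref{coro:slices} and \eqref{eq:vp},
\[
  \limsup_{n\to\infty}\frac1n\log\sum_j
  \sigma\bigl(J\cap\theta^{-n}[j,j+1)\bigr)^q\,\leqslant\,
  \max\{p(s)-\Delta,\ s\log\theta\}-s\log\theta .
\]
As $\tau(q)\leqslant0$, the right-hand side equals $-\tau(q)\log\theta$. So,
the lower limit in the definition of $\tau^{}_J(q)$ is at least $\tau(q)$. The
usual covering argument, on a slightly larger interval, then gives
$f^{}_J(\alpha)\leqslant\max\{q\alpha-\tau(q),0\}$. For
$\alpha_1\leqslant\alpha\leqslant\alpha_0$, the infimum of this over
$0<q\leqslant1$ is $\tau^*(\alpha)$.
\smallskip

\noindent\emph{Upper bounds for almost all lengths.}
Let $0\notin J$, and let $\ell$ vary in a compact set. The Jacobian of
$(k,\ell)\mapsto k\ell$ is then bounded below, and $A^n\theta^{-n}\ell$ is
bounded. By \eqref{eq:upper} and \eqref{eq:pressure}, the integral over $\ell$
of the above sum, maximised over $|w|=1$, is at most
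\[
  \theta^{-2qn}\,\theta^nD^{-n}\,\ee^{np(2q)+o(n)}\,=\,\theta^{-n\tau(q)+o(n)}
\]
for every $q>0$. Apply the Borel--Cantelli lemma, for rational $q$ and intervals
with rational endpoints, and use the monotonicity of the sums in $q$. For
a.e.\ $\ell$, the bounds of the previous paragraph then hold for all $q>0$.
\smallskip

\noindent\emph{Lower bounds.}
Let $(\ell,w)$ be non-trivial. Then, $w$ is not a multiple of $\kappa(k\ell)$
for all $k$, since $\kappa_j(k\ell)/\kappa_1(k\ell)$ is constant only when
$\ell_j=\ell_1$. Also, $\det B_n(k\ell)\not\equiv0$, as one sees at $k=0$. So,
$k\mapsto wG_n(k\ell)$ is a non-zero reduced entire row for each $n$. Take $n$
large, rescale this row on a subinterval of $J$ of length $\theta^{-n}$, and
apply Lemma~\ref{lem:clean}. By \eqref{eq:lower}, the restriction of $\sigma$ to
some interval $k_0+\theta^{-n_0}[0,1]\subset J$ dominates a positive multiple of
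a rescaled copy of $\sigma_{\mathbf s}$. Here, $\mathbf s$ is a state whose
length vector is as close to $\lambda$ as we wish.

Fix an admissible pair and an $\eps$, and iterate Proposition~\ref{prop:all}. By
Corollary~\ref{coro:mass}, after a total of $T$ levels, we obtain at least
$\ee^{T(h-\Delta-\eps)}/C$ disjoint intervals of length $\theta^{-T}$ in $J$,
each of measure at least $\theta^{-2T}\ee^{2T(\chi-\eps)}/C$. As $\eps\to0$, we
see that the upper limit in the definition of $\tau^{}_J(q)$ is at most
\[
  2q-\frac{h+2q\chi-\Delta}{\log\theta}.
\]
For $0<q<q_c$, let $s\to2q$ through points of differentiability. The bound then
tends to $\tau(q)$, which completes the proof of the claims on $\tau^{}_J$.

Finally, let $\alpha\in[\alpha_c,\alpha_0]$, and define
$\chi=(1-\alpha/2)\log\theta$ and $h=\inf_{s>0}(p(s)-s\chi)$. Then,
$h-\Delta=\tau^*(\alpha)\log\theta$. By the convexity of $p$, the pair
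$(h,\chi)$ is a limit of convex combinations of two admissible pairs. We apply
Proposition~\ref{prop:all} successively, with admissible pairs $(h_i,\chi_i)$,
errors $\eps_i\to0$ and lengths $n_i$. Put $T_i=n_0+\dots+n_i$. By using each
choice of parameters long enough before passing to the next, we can arrange that
$\ell^{(T_i)}$ always lies in the required neighbourhood of $\lambda$, that
$n_{i+1}=o(T_i)$, and that
\[
  \frac1{T_i}\sum_{j=1}^in_j\,(h_j,\chi_j)\,\longrightarrow\,(h,\chi).
\]
The nested intervals define a compact subset of $J$. For each of its points $k$,
\[
  \sigma\bigl([k-\theta^{-T_i},k+\theta^{-T_i}]\bigr)\,=\,
  \theta^{-2T_i}\,\ee^{2T_i(\chi+o(1))}.
\]
The lower bound comes from the amplitudes and Corollary~\ref{coro:mass}, and the
upper bound from the norms and \eqref{eq:upper}. As $T_{i+1}/T_i\to1$, the local
dimension at $k$ exists and equals $\alpha$. Split mass evenly among the
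descendants at every stage. An interval of stage $i$ then has mass at most
$\ee^{-T_i(h-\Delta-o(1))}$, and the mass distribution principle gives
\[
  f^{}_J(\alpha)\,\geqslant\,\frac{h-\Delta}{\log\theta}\,=\,\tau^*(\alpha).
\]
Together with the upper bounds, this proves (2) and (3). \qed

\end{document}
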